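\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{corlet}[thmlet]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bl}{\operatorname{Bl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{\textstyle\bigwedge}

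\title{On the Symplectic Classification of Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every complex dimension at least $33$ there are two rigid Fano manifolds which are symplectomorphic for suitable K\"ahler forms but belong to different deformation families of Fano manifolds. This cannot happen in dimension at most three. In dimension three we show instead that a Fano manifold can be symplectomorphic to a projective manifold which admits no K\"ahler deformation to any Fano manifold. We also deduce that one symplectic deformation class can contain arbitrarily many Fano families, and that a Fano family need not have a member defined over $\R$. The examples are blowups of a fixed manifold along two centers which are symplectically isotopic but algebraically inequivalent. The isotopies come from a stabilization in the first case and from Gromov's h-principle in the second.
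\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and main results}

The K\"ahler forms on a compact complex manifold form a convex set, so they single out a symplectic deformation class. This class is unchanged under deformations of the complex structure through K\"ahler manifolds. The study of how much algebraic geometry it remembers goes back to Ruan \cite{Ruan} and Koll\'ar \cite{Kollar}. It remembers uniruledness \cite{Kollar}, and for threefolds it remembers rational connectedness \cite{Voisin,Tian}. For surfaces of general type it does not remember the deformation type, by work of Catanese \cite{Catanese} on examples of Manetti.

We consider the problem for Fano manifolds, i.e.\ smooth complex projective varieties with ample anticanonical class. All dimensions are complex unless we say otherwise. Two compact K\"ahler manifolds are \emph{K\"ahler deformation equivalent} if they are joined by a chain of proper holomorphic submersions over the disc with K\"ahler fibers. Two Fano manifolds \emph{lie in the same family} if the chain can be chosen with all fibers Fano. In this sense there are finitely many families in each dimension \cite{KMM}, and $105$ in dimension three. We call $X$ \emph{rigid} if $H^1(X,T_X)=0$.

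In low dimensions the families are separated by the quantum period, a generating series of genus zero Gromov--Witten invariants. Since this series depends only on the symplectic deformation class, one has:

\begin{theorem}[\cite{CCGK}]\label{thm:low_dim}
Symplectically deformation equivalent Fano manifolds of dimension at most three lie in the same family.
\end{theorem}

\noindent The quantum period has been conjectured to separate the families in all dimensions (see \cite{CKV}). That would in particular give a positive answer to the first part of the following question.

\begin{question}\label{q:main}
Let $X$ be a Fano manifold and let $X'$ be a projective manifold which is symplectically deformation equivalent to $X$.
\begin{enumerate}[label=(\alph*)]
\item If $X'$ is Fano, must $X$ and $X'$ lie in the same family?
\item In general, must $X'$ be K\"ahler deformation equivalent to $X$?
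\end{enumerate}
\end{question}

We answer both parts in the negative. For part (a) we prove:

\begin{thmlet}\label{thm:main}
In every dimension at least $33$ there are rigid Fano manifolds $X_+$ and $X_-$, and K\"ahler forms $\omega_\pm$ on them, such that $(X_+,\omega_+)$ and $(X_-,\omega_-)$ are symplectomorphic while $X_+$ and $X_-$ do not lie in the same family.
\end{thmlet}

\noindent Thus no invariant of the symplectic deformation class, whether or not it comes from counting curves, can classify Fano families. The proof is outlined in \S\ref{sec:sketch} and completed in \S\ref{sec:main_proof}.

The same method settles part (b), already for threefolds.

\begin{thmlet}\label{thm:threefold}
Let $Y$ be the blowup of $\CP^3$ along a smooth complete intersection of two cubics, and let $Y'$ be its blowup along a smooth curve of type $(3,6)$ on a smooth quadric. Then $Y$ is Fano, and $Y$ and $Y'$ are symplectomorphic for suitable K\"ahler forms. However, $Y'$ is not K\"ahler deformation equivalent to any Fano manifold.
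\end{thmlet}

\noindent The two curves are the classical examples of degree $9$ and genus $10$ \cite[Ex.~IV.6.4.3]{Hartshorne}. The dimension is optimal. Indeed, a surface which is symplectically deformation equivalent to a del Pezzo surface is uniruled and simply connected, hence rational, and rational surfaces with the same intersection form are deformation equivalent.

\subsubsection*{Further consequences}

The construction behind Theorem~\ref{thm:main} depends on an odd integer $k\geq 3$. Taking products over different values of $k$ gives:

\begin{corlet}\label{cor:many}
For each $s\in\Z_{\geq1}$ there are $2^s$ rigid Fano manifolds, no two in the same family, which are all symplectomorphic for suitable K\"ahler forms.
\end{corlet}

For $k=3$ the two manifolds are complex conjugates of each other. We thereby get a Fano analogue of the surfaces of Kharlamov and Kulikov \cite{KK} which do not deform to their conjugates.

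\begin{corlet}\label{cor:real}
There is a family of Fano manifolds of dimension $33$ in which no member is isomorphic to its complex conjugate. In particular, no member is defined over $\R$.
\end{corlet}

\noindent The examples for $k=9$ are both defined over $\Q$, so Theorem~\ref{thm:main} is not merely an effect of Galois conjugation (see Remark~\ref{rmk:over_Q}).

\subsection{Open problems}

Our results leave two natural strengthenings open.

\subsubsection*{Anticanonical forms}

The forms $\omega_\pm$ in Theorem~\ref{thm:main} do not represent $c_1$. For K\"ahler forms which do, we obtain only a deformation equivalence. Such a deformation need not come from an isotopy, as shown by McDuff \cite{McDuff87} and, on Fano manifolds, by Smith and Ward \cite{SW}.

\begin{question}
Can two Fano manifolds in different families be symplectomorphic for K\"ahler forms representing $c_1$?
\end{question}

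\subsubsection*{Deformations through non-Fano manifolds}

In Theorem~\ref{thm:threefold} only one of the two manifolds is Fano. In Theorem~\ref{thm:main} both are, but they can be joined through a projective manifold which is not Fano (see Remark~\ref{rmk:non_Fano}).

\begin{question}
Are symplectically deformation equivalent Fano manifolds always K\"ahler deformation equivalent?
\end{question}

\subsection{Sketch of proof of main theorem}\label{sec:sketch}

Our strategy is taken from the work of Siegel and Yao \cite{SY} on stabilized ball packings. After a stabilization, they isotope an unknown collection of symplectic surfaces to a standard one by an h-principle, and they blow up along it. The deformation class of the blowup then forgets the difference between the two collections, while the relevant holomorphic curves survive the stabilization. They use this to transfer packing obstructions. We apply it to two \emph{algebraic} centers, in order to make different varieties symplectically indistinguishable. There are three steps.

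\begin{itemize}
\item In \S\ref{sec:blowup} we show that symplectically isotopic complex submanifolds of a K\"ahler manifold have symplectomorphic blowups. We need this for arbitrary normal bundles and for K\"ahler forms on the complex blowups, so we give a full proof.

\item In \S\ref{sec:stabilizing} we construct two submanifolds $Z^0_\pm$ of a bundle of orthogonal Grassmannians $M^0$. We then stabilize by forming the fiber product with a $\CP^{k-1}$-bundle, which gives $Z_\pm\subset M$. Holomorphic rigidity survives this operation: $Z_\pm$ have no deformations, and no automorphism preserving the bundle structure exchanges them. Their normal bundles do however acquire nowhere vanishing \emph{smooth} sections, and in \S\ref{sec:h_principles} we use this extra room to rotate $Z_+$ onto $Z_-$ through symplectic submanifolds.

\item In \S\ref{sec:main_proof} we compute the cones of curves of the blowups $X_\pm=\bl_{Z_\pm}M$. This shows that they are Fano and not isomorphic. Being rigid, they lie in different families.
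\end{itemize}

The representation theory underlying the second step is classical. For odd $k$, the adjoint representation $\operatorname{SL}_k\to\operatorname{SO}_{k^2-1}$ is not conjugate in $\operatorname{SO}_{k^2-1}$ to its twist by a reflection, although the two are conjugate on a maximal torus (cf.\ \cite{Dynkin,Larsen}). Blowups along submanifolds produced by h-principles go back to \cite{McDuff84}, and fiberwise rotations are used for a different purpose in \cite{SW}.

\section{Blowing up along isotopic submanifolds}\label{sec:blowup}

This section proves the following variant of the deformation invariance in \cite[\S2]{SY}. We write $\beta$ for a blowdown map, and $E$ for both the exceptional divisor and its Poincar\'e dual class.

\begin{proposition}\label{prop:blowup}
Let $(M,\omega)$ be a compact K\"ahler manifold. Let $Z_t$, $t\in[0,1]$, be a smooth family of closed connected symplectic submanifolds of real codimension at least four, with $Z_0$ and $Z_1$ complex. For all sufficiently small $\epsilon>0$, the complex blowups $\bl_{Z_0}M$ and $\bl_{Z_1}M$ carry symplectomorphic K\"ahler forms in the classes $\beta^*[\omega]-\epsilon E$.
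\end{proposition}

\subsection{The blowup of a symplectic submanifold}

Let $Z\subset M$ be a closed symplectic submanifold. Give $\nu=TZ^{\perp_\omega}$ a compatible complex structure. A \emph{tubular chart} is an embedding $\theta$ of a neighborhood of the zero section of $\nu$ into $M$ which is the identity on $Z$, and whose derivative along $Z$ is the identity of $TZ\oplus\nu=TM|_Z$. Let $\widetilde\nu\to\nu$ be the fiberwise blowup at the origin. Gluing it to $M\setminus Z$ by $\theta$ gives a closed manifold $M_\theta$ and a map $\beta:M_\theta\to M$, with exceptional locus $E=\PP(\nu)$.

Call a closed two-form $\eta$ on $M_\theta$ \emph{admissible} if it represents $-E$ and is positive on the complex lines tangent to the fibers of $E\to Z$. Admissible forms make up a convex set. They exist, because the line bundle with Chern class $-E$ restricts on $E$ to $\OO(1)$: extend to $M_\theta$ a connection on $\OO(1)$ which is standard on the fibers, and take its Chern form.

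\begin{lemma}\label{lem:admissible}
If $\eta$ is admissible, then $\beta^*\omega+\epsilon\eta$ is symplectic for all small $\epsilon>0$. The bound on $\epsilon$ can be chosen uniformly in compact smooth families of the data.
\end{lemma}

\begin{proof}
Choose a compatible almost complex structure on $Z$ and a Hermitian connection on $\nu$. Together with the complex structures on the fibers, these define almost complex structures $J$ on $\nu$ and $\widetilde J$ on $\widetilde\nu$, and $\beta$ intertwines them. The form $\theta^*\omega$ tames $J$ along the zero section, hence near it. So on a compact neighborhood of $E$ we have $\beta^*\omega(u,\widetilde Ju)\geq0$ for unit vectors $u$, with equality only when $u$ is tangent to a fiber of $E\to Z$.

Now $\eta(u,\widetilde Ju)$ is positive on a neighborhood of this set of unit vectors, and outside that neighborhood $\beta^*\omega(u,\widetilde Ju)$ has a positive lower bound. Therefore $\beta^*\omega+\epsilon\eta$ tames $\widetilde J$ near $E$ for small $\epsilon$. On the rest of $M_\theta$ the form $\beta^*\omega$ is already nondegenerate. Only compactness was used, which gives the uniformity.
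\end{proof}

\subsection{Comparison with the complex blowup}

\begin{lemma}\label{lem:comparison}
Suppose $Z$ is a complex submanifold, and give $\nu$ the complex structure of $M$. For some tubular chart $\theta$ there is a diffeomorphism $\bl_ZM\to M_\theta$ over $M$ which is holomorphic on the fibers of $E\to Z$.
\end{lemma}

\begin{proof}
Let $r$ be a smooth retraction of a neighborhood of $Z$ onto $Z$, whose derivative along $Z$ has kernel $\nu$. Cover $Z$ by holomorphic charts in which it is given by $w^\alpha_1=\dots=w^\alpha_c=0$. Let $\xi^\alpha_j$ be the frame of $\nu$ dual to $dw_j^\alpha$, and let $\rho_\alpha$ be a subordinate partition of unity on $Z$. For $x$ near $Z$ put
\[
s(x)=\sum_\alpha\rho_\alpha(r(x))\sum_jw_j^\alpha(x)\,\xi_j^\alpha(r(x))\in\nu_{r(x)}.
\]
The derivative of $s$ along $Z$ is the identity, so $\theta=s^{-1}$ is a tubular chart.

Any two of the systems $w^\alpha$ differ near $Z$ by a holomorphic matrix. Hence in a fixed chart we have $s=Tw^\alpha$, where $T$ is a smooth complex matrix function equal to the identity on $Z$. Locally $\bl_ZM$ is the set of pairs $(x,\lambda)$ with $w^\alpha(x)\in\lambda\in\CP^{c-1}$, and $M_\theta$ is the set of pairs with $s(x)\in\lambda$. The map $(x,\lambda)\mapsto(x,T(x)\lambda)$ is a diffeomorphism between them which is linear on the fibers of $E$. These local maps agree away from $E$, so they patch together.
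\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
Choose compatible complex structures on the normal bundles of the $Z_t$, and tubular charts $\theta_t$, depending smoothly on $t$ and given for $t=0,1$ by Lemma~\ref{lem:comparison}. The manifolds $M_{\theta_t}$ form a smooth fiber bundle over $[0,1]$.

For $i=0,1$ there is an admissible $(1,1)$-form $\eta_i$ on $\bl_{Z_i}M$ such that $\beta^*\omega+\epsilon\eta_i$ is K\"ahler for small $\epsilon$ (see \cite[\S3.3.3]{VoisinBook}). By convexity, these extend to a smooth family $\eta_t$ of admissible forms. By Lemma~\ref{lem:admissible}, the forms $\beta^*\omega+\epsilon\eta_t$ are all symplectic once $\epsilon$ is small. Their classes are restrictions of one class on the total space of the bundle. After trivializing the bundle we thus have a path of cohomologous symplectic forms, and Moser's theorem finishes the proof.
\end{proof}

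\section{Stabilizing rigid submanifolds}\label{sec:stabilizing}

\subsection{The construction}\label{sec:construction}

Fix an odd integer $k\geq3$ and put
\[
m=\tfrac12(k^2-1),\qquad N=m(k-1)+2.
\]
Let $G=\Gr(k,\C^N)$, with tautological subbundle $U$. Let $\g$ be the bundle of trace-free endomorphisms of $U$. It has rank $2m$ and carries the nondegenerate symmetric form $\langle x,y\rangle=\tr(xy)$. Form the orthogonal direct sum
\[
V=\g\oplus(\OO e_+\oplus\OO e_-),\qquad\langle e_\pm,e_\pm\rangle=0,\quad\langle e_+,e_-\rangle=1.
\]

Recall that the maximal isotropic subspaces of a quadratic space of dimension $2j\geq8$ form two connected components. Each is homogeneous of Picard rank one, with tangent space $\ext^2\Lambda^*$ at $\Lambda$. Two such subspaces lie in the same component if and only if their intersection has even codimension in them. Since $G$ is simply connected, the bundle of maximal isotropic subspaces of $V$ also has two components. Fix one and call it $M^0$. Put
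\[
Z^0_\pm=\{\Lambda\in M^0\;|\;e_\pm\in\Lambda\}.
\]
A point of $Z^0_\pm$ has the form $\Lambda=\Lambda'\oplus\C e_\pm$ with $\Lambda'\subset\g$ maximal isotropic. The parity criterion shows that, for each such $\Lambda'$,
\begin{equation}\label{eq:parity}
\text{exactly one of $\Lambda'\oplus\C e_+$ and $\Lambda'\oplus\C e_-$ lies in $M^0$.}
\end{equation}
So $Z_+^0$ and $Z_-^0$ are identified with the two components of the bundle of maximal isotropic subspaces of $\g$.

We now stabilize. Let $B=\PP(U)\to G$ be the bundle of lines in $U$, with tautological line bundle $L\subset U$, and define
\[
M=M^0\times_GB,\qquad Z_\pm=Z^0_\pm\times_GB,\qquad X_\pm=\bl_{Z_\pm}M.
\]
For $k=3$ we have $m=4$, $N=10$ and $\dim X_\pm=21+2+10=33$. We suppress pullbacks from the notation, and put
\[
H=c_1(U^*),\qquad h=c_1(L^*),\qquad D=c_1(\Lambda^*).
\]

We will use the following coordinates near $Z_+$; those near $Z_-$ are obtained by exchanging $e_+$ and $e_-$. Take a local frame $f_0,\dots,f_m,f_0^*,\dots,f_m^*$ of $V$ made of two dual isotropic families, with $f_0=e_+$, $f_0^*=e_-$ and the remaining vectors in $\g$. A maximal isotropic subspace near the span of the $f_i$ has a basis
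\begin{equation}\label{eq:chart}
u_i=f_i+\sum_{j=0}^mz_{ij}f_j^*,\qquad i=0,\dots,m,
\end{equation}
for a unique skew matrix $(z_{ij})$. The section $\sigma=\langle e_+,\cdot\rangle$ of $\Lambda^*$ satisfies $\sigma(u_i)=z_{i0}$. Hence $Z_+$ is the zero scheme of $\sigma$, it has codimension $m$, and its normal bundle is $\nu_+=(\Lambda')^*$. Likewise $\nu_-=(\Lambda')^*$ on $Z_-$.

\subsection{Holomorphic rigidity after stabilization}

A representation of $\GL_k$ determines a vector bundle on $G$, with the convention that the standard representation gives $U^*$. We regard its weights as vectors in $\Z^k$.

\begin{lemma}\label{lem:bott}
Let $W$ be the bundle determined by a representation of $\GL_k$.
\begin{enumerate}[label=(\alph*)]
\item If all weights have nonnegative coordinates, then $W$ is globally generated.
\item If the scalars act trivially and all weights have coordinates at least $-2$, then $H^i(G,W)=0$ for $i>0$, and $H^0(G,W)$ is the space of invariant vectors.
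\end{enumerate}
In particular $H^0(G,\g^*)=0$, $H^0(G,\operatorname{End}\g^*)=\C$ and $H^1(G,\ext^2V\oplus\g)=0$.
\end{lemma}

\begin{proof}
We may assume the representation is irreducible, with highest weight $\lambda_1\geq\dots\geq\lambda_k$. If $\lambda_k\geq0$, then $W$ is a quotient of a tensor power of $U^*$, which gives (a). If moreover the scalars act trivially, then $\lambda=0$. If instead $-2\leq\lambda_k<0$, then since $N-k\geq2$ the vector $(\lambda_1,\dots,\lambda_k,0,\dots,0)+(N,N-1,\dots,1)$ has a repeated entry. In that case all cohomology of $W$ vanishes by Bott's theorem \cite{Bott}. This proves (b). The last assertions follow because the adjoint representation is irreducible and the coordinates of its weights are at least $-1$.
\end{proof}

Let $p_\pm:Z_\pm\to G$ be the projection. By the Borel--Weil theorem on the fibers,
\begin{equation}\label{eq:push_normal}
(p_\pm)_*\nu_\pm=\g^*,
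\end{equation}
and the evaluation map $\g^*\to(\Lambda')^*$ is restriction. The extra factor $\CP^{k-1}$ in the fibers does not affect this pushforward. This is why stabilization does not destroy holomorphic rigidity.

\begin{proposition}\label{prop:rigid}
The manifolds $X_+$ and $X_-$ are rigid.
\end{proposition}

\begin{proof}
The fibers of $\pi:M\to G$ are products of an orthogonal Grassmannian with $\CP^{k-1}$. Their structure sheaves and tangent sheaves have no higher cohomology, and their Lie algebra of vector fields is $\mathfrak{so}_{2m+2}\oplus\mathfrak{sl}_k$ \cite{Bott,Demazure}. Thus $R\pi_*T_{M/G}=\ext^2V\oplus\g$ and $R\pi_*\pi^*T_G=T_G$. Lemma~\ref{lem:bott} and the vanishing of $H^1(G,T_G)$ give $H^1(M,T_M)=0$.

Write $X=X_\pm$, $Z=Z_\pm$ and $\nu=\nu_\pm$. On $X$ there is an exact sequence
\[
0\to T_X\to\beta^*T_M\to\nu|_E/\OO_E(-1)\to0
\]
(see \cite[Lem.~15.4]{Fulton}). Pushing it forward shows that $R\beta_*T_X$ is the kernel of the surjection $T_M\to\nu$. We therefore have an exact sequence
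\[
H^0(Z,\nu)\to H^1(X,T_X)\to H^1(M,T_M).
\]
The first term vanishes by \eqref{eq:push_normal} and Lemma~\ref{lem:bott}.
\end{proof}

\begin{proposition}\label{prop:no_aut}
There is no automorphism $\psi$ of $M$ with $\psi^*H=H$ and $\psi(Z_+)=Z_-$.
\end{proposition}

\begin{proof}
The projection $M\to G$ is the morphism defined by $H$, so such a $\psi$ covers an automorphism of $G$. Since $N\neq2k$, this automorphism comes from $\GL_N$ by Chow's theorem \cite{Chow}. The group $\GL_N$ acts on $M$ preserving $Z_+$ and $Z_-$. We may therefore assume that $\psi$ covers the identity of $G$.

The derivative of $\psi$ gives an isomorphism $\nu_+\to\psi^*\nu_-$. By \eqref{eq:push_normal} this induces an automorphism of $\g^*$ which intertwines the two evaluation maps, and by Lemma~\ref{lem:bott} that automorphism is a scalar. So the evaluation maps at $z\in Z_+$ and at $\psi(z)\in Z_-$ have the same kernel. This means that $z$ and $\psi(z)$ determine the same subspace $\Lambda'\subset\g$, contradicting \eqref{eq:parity}.
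\end{proof}

\section{h-principles}\label{sec:h_principles}

We now produce the isotopies required by Proposition~\ref{prop:blowup}. For curves in $\CP^3$ we use a general h-principle. For $Z_\pm$ we write down the isotopy.

\subsection{Curves in projective space}

The next statement follows from Gromov's h-principle for symplectic embeddings of real codimension at least four \cite[\S3.4.2]{Gromov}. The vanishing of the formal obstructions is checked in \cite[\S4.1]{SY}.

\begin{theorem}\label{thm:h_principle}
Two symplectic embeddings of a closed symplectic surface into a symplectic manifold of real dimension at least six are isotopic through symplectic embeddings, provided they are homotopic as maps.
\end{theorem}

\begin{proposition}\label{prop:curves}
Two smooth connected complex curves in $\CP^3$ of the same degree and genus are isotopic through symplectic submanifolds.
\end{proposition}

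\begin{proof}
The curves have the same genus and area, so by Moser's theorem they are the images of symplectic embeddings of a single surface. Maps from a surface to $\CP^3$ are classified up to homotopy by their degree. Hence Theorem~\ref{thm:h_principle} applies.
\end{proof}

\subsection{An explicit rotation}

\begin{proposition}\label{prop:rotation}
For a suitable K\"ahler form on $M$, the submanifolds $Z_+$ and $Z_-$ are isotopic through symplectic submanifolds.
\end{proposition}

\begin{proof}
Give $U$ the Hermitian metric induced from $\C^N$. Over $B$ we have the orthogonal projection $P$ of $U$ onto $L$. Then
\[
v=\frac{P-\frac1k\operatorname{Id}}{\sqrt{1-1/k}}
\]
is a smooth, non-holomorphic section of $\g$ over $B$ with $\langle v,v\rangle=1$. Write $e_\pm=(a\pm ib)/\sqrt2$. The sections $a,b,v$ of $V$ are orthonormal for $\langle\cdot,\cdot\rangle$.

Let $g_t$ be the smooth complex linear isometry of $V$ over $B$ which fixes the orthogonal complement of $b$ and $v$ and satisfies
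\[
g_tb=\cos(\pi t)b+\sin(\pi t)v,\qquad g_tv=-\sin(\pi t)b+\cos(\pi t)v.
\]
Since $g_0$ is the identity, the $g_t$ act on $M$. They act by diffeomorphisms which cover the identity of $B$ and are holomorphic on each fiber. We have $g_1e_+=e_-$, so $Z_t=g_t(Z_+)$ is an isotopy from $Z_+$ to $Z_-$. Each $Z_t$ is a smooth subbundle of $M\to B$ whose fibers are complex submanifolds.

Choose K\"ahler forms $\omega_M$ on $M$ and $\omega_B$ on $B$. The restriction of $\omega_M$ to $Z_t$ is closed and is nondegenerate on the fibers of $Z_t\to B$. By Thurston's argument \cite{Thurston}, the K\"ahler form $\omega_M+\kappa\omega_B$ restricts to a symplectic form on $Z_t$ for all large $\kappa$. By compactness, one value of $\kappa$ works for all $t\in[0,1]$.
\end{proof}

\section{Proof of main theorem}\label{sec:main_proof}

It remains to show that $X_\pm$ are Fano and to tell them apart. Both statements follow from a description of their cones of curves.

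\subsection{The cone of curves}

We work with $X=X_+$, the other case being symmetric. The classes $H,h,D,E$ form a basis of $H^2(X;\Q)$. Put
\[
A_1=H,\qquad A_2=h,\qquad A_3=D-2E+(k-1)H,\qquad A_4=D+(k-1)H.
\]
We have $c_1(G)=NH$, $c_1(T_{B/G})=kh-H$ and $c_1(T_{M/B})=c_1(\ext^2\Lambda^*)=mD$. Since $Z_+$ has codimension $m$, our choice of $N$ gives
\begin{equation}\label{eq:anticanonical}
\begin{aligned}
-K_X&=(N-1)H+kh+mD-(m-1)E\\
&=A_1+kA_2+\tfrac{m-1}2A_3+\tfrac{m+1}2A_4.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:nef}
The classes $A_1,\dots,A_4$ are nef.
\end{lemma}

\begin{proof}
This is clear for $A_1$ and $A_2$. A weight of an exterior power of $\g^*$ or $V^*$ is a sum of distinct roots of $\GL_k$, so its coordinates are at least $-(k-1)$. By Lemma~\ref{lem:bott}, these exterior powers become globally generated after twisting by $(k-1)H$. Since $\det\Lambda^*$ is a quotient of $\ext^{m+1}V^*$, the class $A_4$ is nef. For $A_3$ it suffices to find a line subbundle of $\ext^m\g$ on $X$ of class $2E-D$.

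The section $\sigma$ cuts out $Z_+$, so on $X$ it gives a surjection $\Lambda\to\OO(-E)$. Its kernel $F$ has rank $m$ and first Chern class $E-D$, and it lies in $e_+^\perp=\g\oplus\OO e_+$. Projection gives a map $\det F\to\ext^m\g$. This map is nonzero away from $E$, because there $e_+\notin\Lambda$.

Near a point of $E$ we use the coordinates \eqref{eq:chart}. Write $z_{0j}=\tau c_j$ for $j=1,\dots,m$, where $\tau$ is a local equation for $E$ and $(c_1,\dots,c_m)\neq0$. Then $F$ is spanned by $u_0$ and the vectors $\sum_{i\geq1}x_iu_i$ with $\sum x_ic_i=0$. The projection of $u_0$ to $\g$ is $\tau\sum c_jf_j^*$. The other vectors project to $\sum x_if_i$ modulo the span of the $f_j^*$. So $\det F\to\ext^m\g$ is $\tau$ times a nowhere vanishing map. It therefore identifies $\det F\otimes\OO(E)$ with a line subbundle of $\ext^m\g$, as required.
\end{proof}

\begin{proposition}\label{prop:cone}
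The manifold $X$ is Fano. Its cone of curves is simplicial, with primitive generators $\gamma_1,\dots,\gamma_4$ of anticanonical degrees $1$, $k$, $m-1$, $m+1$. Curves of class $\gamma_2$ pass through every point, and the blowdown $X\to M$ is the contraction of the ray of $\gamma_3$.
\end{proposition}

\begin{proof}
We construct curves with the following intersection numbers:
\[
\begin{array}{|c|cccc|cccc|}
\hline
&H&h&D&E&A_1&A_2&A_3&A_4\\\hline
\gamma_1&1&0&-(k-1)&0&1&0&0&0\\
\gamma_2&0&1&0&0&0&1&0&0\\
\gamma_3&0&0&0&-1&0&0&2&0\\
\gamma_4&0&0&2&1&0&0&0&2\\\hline
\end{array}
\]
Since $X=\bl_{Z_+^0}M^0\times_GB$, we can take for $\gamma_2$ a line in a fiber of the $\CP^{k-1}$-bundle $X\to\bl_{Z^0_+}M^0$. For $\gamma_3$ take a line in a fiber of $E\to Z_+$. For $\gamma_4$ take, in a fiber of $M\to B$, the pencil
\[
\Lambda=\operatorname{span}(f_0+\tau f_1^*,\;f_1-\tau f_0^*,\;f_2,\dots,f_m),\qquad\tau\in\CP^1,
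\]
and pass to its proper transform. On this pencil $\Lambda^*\cong\OO(1)^2\oplus\OO^{m-1}$, and $\sigma$ vanishes only at $\tau=0$, to first order.

For $\gamma_1$, start with a line in $G$. Along it we have
\[
U\cong\OO(-1)\oplus\OO^{k-1},\qquad\g\cong\OO(1)^{k-1}\oplus\OO(-1)^{k-1}\oplus\OO^{(k-1)^2}.
\]
The summand $\OO(1)^{k-1}$ is isotropic and orthogonal to the trivial summand, on which the form is nondegenerate. Lift the line to $M$ by taking $L$ constant and $\Lambda=\OO(1)^{k-1}\oplus\Lambda''\oplus\OO e_-$. Here $\Lambda''$ is a constant maximal isotropic subspace of the trivial summand, chosen in the component for which $\Lambda\in M^0$. This curve is disjoint from $Z_+$ and gives the first row.

By the table and Lemma~\ref{lem:nef}, every curve class is a nonnegative combination of the $\gamma_i$. So they span the cone of curves. Each is primitive, since it pairs to $\pm1$ with $H$, $h$ or $E$. Their anticanonical degrees can be read from \eqref{eq:anticanonical}. These degrees are positive, so $-K_X$ is ample by Kleiman's criterion. Finally, a curve is contracted by $X\to M$ exactly when $H$, $h$ and $D$ vanish on it, i.e.\ when its class is a multiple of $\gamma_3$.
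\end{proof}

\subsection{Proof of main theorem}

We need one standard fact about families.

\begin{lemma}\label{lem:family}
Two rigid Fano manifolds in the same family are isomorphic.
\end{lemma}

\begin{proof}
Let $n$ be their dimension. By boundedness \cite{KMM}, some multiple $-rK$ is very ample on all Fano manifolds of dimension $n$. Consider the open subscheme $\mathcal H$ of the Hilbert scheme which parametrizes Fano manifolds $X\subset\PP$ embedded by the complete system $|-rK_X|$. Members of one family correspond to $\operatorname{Aut}(\PP)$-orbits in a single connected component of $\mathcal H$.

Kodaira--Akizuki--Nakano vanishing gives $H^2(X,T_X)=0$. With Kodaira vanishing and the Euler sequence we also get $H^1(X,T_\PP|_X)=0$, and that $H^0(\PP,T_\PP)\to H^0(X,T_\PP|_X)$ is onto. So the normal bundle $\nu$ of $X$ has $H^1(X,\nu)=0$, and the cokernel of $H^0(\PP,T_\PP)\to H^0(X,\nu)$ is $H^1(X,T_X)$. Thus $\mathcal H$ is smooth, and the orbit of a rigid manifold is Zariski open. A connected component of $\mathcal H$ is irreducible, so it contains at most one open orbit.
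\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every odd $k\geq3$, the manifolds $X_\pm$ are rigid and Fano by Propositions~\ref{prop:rigid} and~\ref{prop:cone}. By Propositions~\ref{prop:rotation} and~\ref{prop:blowup}, they carry symplectomorphic K\"ahler forms.

\textbf{Claim}: $X_+$ and $X_-$ are not isomorphic.

An isomorphism $\phi:X_+\to X_-$ would permute the classes $\gamma_i$, preserving their anticanonical degrees $1,k,m-1,m+1$. These are distinct unless $k=3$, in which case $\gamma_2$ and $\gamma_3$ both have degree three. But curves of class $\gamma_2$ pass through every point, while those of class $\gamma_3$ lie in $E$. So in all cases $\phi$ preserves each $\gamma_i$, and hence the dual class $H$. It follows that $\phi$ descends through the contractions of $\gamma_3$ to an automorphism $\psi$ of $M$ with $\psi^*H=H$. This automorphism matches the images of the exceptional divisors, so $\psi(Z_+)=Z_-$. This contradicts Proposition~\ref{prop:no_aut} and proves the claim.

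By Lemma~\ref{lem:family}, $X_+$ and $X_-$ lie in different families. Taking $k=3$ proves the theorem in dimension $33$.

In dimension $33+r$ we use $X_\pm\times(\CP^1)^r$, still with $k=3$. These are Fano, they are rigid by the K\"unneth formula, and they carry symplectomorphic product K\"ahler forms. Their cones of curves have $r$ additional generators. These have anticanonical degree two, whereas the $\gamma_i$ have degrees $1,3,3,5$. An isomorphism would therefore preserve the face spanned by the new generators. Contracting this face would give $X_+\cong X_-$, contrary to the claim.
\end{proof}

\begin{remark}\label{rmk:non_Fano}
Rescaling the class of the extension $0\to L\to U\to U/L\to0$ gives a family of bundles on $B$ over $\C$, with general member $U$ and central member $L\oplus U/L$. Applying the construction of \S\ref{sec:construction} to its trace-free endomorphisms gives two smooth projective families, with general fibers $X_+$ and $X_-$. For the split bundle the section $v$ is holomorphic, so $g_1$ identifies the two central fibers. Thus one projective manifold deforms to both $X_+$ and $X_-$. By Theorem~\ref{thm:main} it is not Fano. In particular, the Fano members of a K\"ahler deformation class need not form a connected set.
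\end{remark}

\section{Products and complex conjugates}

In this section we write $X_\pm(k)$ to indicate the dependence on $k$.

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Choose odd integers $k_1,\dots,k_s$ with $k_1\geq5$ and $k_{j+1}>m_j+1$, where $m_j=\frac12(k_j^2-1)$. The $2^s$ products
\[
X_{\varepsilon_1}(k_1)\times\dots\times X_{\varepsilon_s}(k_s),\qquad\varepsilon_j\in\{+,-\},
\]
are rigid Fano manifolds, and they are all symplectomorphic for suitable product K\"ahler forms. By Lemma~\ref{lem:family} it suffices to show that no two are isomorphic.

The cone of curves of such a product is generated by the classes $\gamma_i^{(j)}$ coming from the factors. The numbers $k_j$, $m_j-1$, $m_j+1$ are all distinct and greater than one. So an isomorphism between two of the products preserves each $\gamma_i^{(j)}$ with $i\geq2$, and it permutes the $\gamma_1^{(j)}$. It then permutes the dual classes $H^{(j)}$. The largest nonzero power of $H^{(j)}$ is the dimension of the $j$th Grassmannian, and these dimensions are distinct. Hence the isomorphism preserves every generator. Contracting the generators which come from all factors but the $j$th, we get an isomorphism between the $j$th factors. By the claim in \S\ref{sec:main_proof}, the signs $\varepsilon_j$ agree.
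\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Take $k=3$. The data $G$, $U$, $B$, $V$, $\langle\cdot,\cdot\rangle$ and $e_\pm$ are defined over $\R$. So complex conjugation acts on the bundle $M^0\sqcup M^1$ of all maximal isotropic subspaces of $V$.

Over a real point of $G$ identify $\g$ with $\mathfrak{sl}_3$. Let $\mathfrak n$ be the space of strictly upper triangular matrices, and put $\zeta=e^{2\pi i/3}$. Then
\[
\mathfrak n\oplus\C\operatorname{diag}(1,\zeta,\zeta^2)\oplus\C e_+
\]
is maximal isotropic and meets its conjugate in codimension one. Hence conjugation exchanges $M^0$ and $M^1$, and it takes $Z^0_+$ to $\{\Lambda\in M^1\;|\;e_+\in\Lambda\}$. The reflection which exchanges $e_+$ and $e_-$ takes $M^1$ to $M^0$ holomorphically, and it takes this locus to $Z_-^0$. Therefore $X_-(3)$ is the complex conjugate of $X_+(3)$.

It follows that the conjugate of any member of the family of $X_+(3)$ lies in the family of $X_-(3)$. These two families are different.
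\end{proof}

\begin{remark}\label{rmk:over_Q}
The two components of maximal isotropic subspaces of a rational quadratic space are defined over the field generated by the square root of its signed discriminant. At a rational point of $G$, the space $V$ is a sum of hyperbolic planes and the rational span of the root lattice $A_{k-1}$. Its signed discriminant is therefore $(-1)^{(k-1)/2}k$. This is a square for $k=9$. So $X_+(9)$ and $X_-(9)$ are both defined over $\Q$, and they are not Galois conjugate.
\end{remark}

\section{Fano threefolds}

Let $\calS$ be the class of threefolds $\bl_C\CP^3$, where $C$ is a smooth connected curve of degree $9$ and genus $10$ contained in a quadric. Such a curve has type $(3,6)$ on a smooth quadric $Q$, because a smooth curve of degree $9$ has genus $28$ in a plane and genus $12$ on a quadric cone \cite[\S IV.6]{Hartshorne}. In this section $H$ denotes the hyperplane class. On a member of $\calS$ we have
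\begin{equation}\label{eq:numbers}
-K=4H-E,\qquad H^3=1,\qquad H^2E=0,\qquad HE^2=-9,\qquad K^3=-10.
\end{equation}
Call a nonzero integral divisor class $A$ on a projective threefold \emph{supporting} if $A$ is nef but not ample and $A-K$ is ample.

\begin{lemma}\label{lem:S}
Let $Y'\in\calS$. Then $Y'$ is not Fano. The class $3H$ is supporting, and every supporting class is a positive multiple of $H$. Moreover $\chi(2H-E)=1$ and $h^2(2H-E)=0$.
\end{lemma}

\begin{proof}
The lines in one ruling of $Q$ meet $C$ six times. Their proper transforms $\ell$ have $K\cdot\ell=2$, so $Y'$ is not Fano. The curve $C$ is cut out by sextics, so $6H-E$ is nef. It vanishes on $\ell$, and $H$ vanishes on the fibers of $E\to C$. Hence these two classes span the nef cone. A supporting class lies on its boundary and is positive on $\ell$, so it is a multiple of $H$. Conversely, $3H-K=7H-E$ is ample.

Finally, $H^i(Y',2H-E)=H^i(\CP^3,\mathcal I_C(2))$. From the sequence
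\[
0\to\OO_Q(-1,-4)\to\OO_Q(2,2)\to\OO_C(2)\to0
\]
we get $h^0(\OO_C(2))=9$ and $h^1(\OO_C(2))=0$. Since $h^0(\OO_{\CP^3}(2))=10$, the last two assertions follow.
\end{proof}

Now let $Y_t$, $t\in\Delta$, be the fibers of a proper holomorphic submersion over the disc. Assume that all of them are K\"ahler and that one lies in $\calS$. Hodge numbers are constant in such a family, so $H^i(Y_t,\OO)=0$ for $i>0$. Thus every $Y_t$ is projective of Picard rank two. We identify the groups $H^2(Y_t;\Z)$ with one another. Each of their elements comes from a line bundle on the total space.

We will use Mori's classification \cite[Thm.~3.3]{Mori}. It says that a birational contraction of a $K$-negative extremal ray on a smooth projective threefold contracts a prime divisor $E'$, and is of one of two kinds:
\begin{enumerate}[label=(\roman*)]
\item it is the blowup of a smooth curve in a smooth projective threefold;
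\item it contracts $E'$ to a point, and $E'$ is a plane with normal bundle $\OO(-1)$ or $\OO(-2)$, or an irreducible quadric surface with normal bundle $\OO(-1)$.
\end{enumerate}
In every case $\OO_{E'}(E')$ has no cohomology.

\begin{lemma}\label{lem:persist}
If $A$ is supporting on $Y_{t_0}$, then it is supporting on $Y_t$ for all $t$ near $t_0$.
\end{lemma}

\begin{proof}
Ampleness of $A-K$ is an open condition. By the base point free theorem some multiple $jA$ is globally generated on $Y_{t_0}$, and by Kodaira vanishing it has no higher cohomology. Its sections therefore extend to the nearby fibers, and so $A$ is nef on them.

It remains to see that $A$ does not become ample. This is clear if $A^3=0$. Otherwise $A$ defines a birational contraction of $Y_{t_0}$ as above, and $A^2E'=0$. Since $\OO_{E'}(E')$ has no cohomology, $\OO(E')$ has no higher cohomology. So the class of $E'$ stays effective on the nearby fibers, and $A$ is not ample there.
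\end{proof}

\begin{proposition}\label{prop:closed_open}
Every fiber $Y_t$ lies in $\calS$.
\end{proposition}

\begin{proof}
Let $\Sigma=\{t\in\Delta\;|\;Y_t\in\calS\}$. We show that $\Sigma$ is open and closed.

\textbf{Step 1}. Let $H$ and $E$ be the hyperplane and exceptional classes of some fiber in $\calS$, and suppose a positive multiple of $H$ is supporting on another fiber $Y_t$. We claim that $Y_t$ is the blowup of $\CP^3$ along a smooth connected curve of degree $9$ and genus $10$, with these same classes $H$ and $E$.

Since $H^3>0$, the contraction defined by $H$ is birational. Its exceptional divisor satisfies $H^2E'=0$, so by \eqref{eq:numbers} the class $E'$ is a multiple of $E$. As $HE^2\neq0$, it is not contracted to a point. Hence $Y_t=\bl_CW$ with $W$ and $C$ smooth and connected. A fiber $f$ of $E'\to C$ satisfies $H\cdot f=0$ and $K\cdot f=-1$. So $E\cdot f=-1=E'\cdot f$, which gives $E'=E$. Thus $H$ descends to an ample class on $W$ with $-K_W=4H$, and $W\cong\CP^3$ by the Kobayashi--Ochiai theorem \cite{KO}. The curve $C$ has degree $-HE^2=9$ and genus $\frac12b_3(Y_t)=10$. This proves the claim. Note that $Y_t\in\calS$ if moreover $2H-E$ is effective.

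\textbf{Step 2}. Let $t_0\in\Sigma$. By Lemmas~\ref{lem:S} and~\ref{lem:persist}, Step 1 applies to all nearby fibers. On these fibers $\chi(2H-E)=1$, and $h^2(2H-E)=0$ by semicontinuity. Hence $h^0(2H-E)\geq1$. So $\Sigma$ is open.

\textbf{Step 3}. Let $t_0$ lie in the closure of $\Sigma$. Since $K^3<0$, the class $K$ is not nef on $Y_{t_0}$. By the cone theorem there is a $K$-negative extremal ray, and hence a supporting class $A$ on $Y_{t_0}$. By Lemmas~\ref{lem:persist} and~\ref{lem:S}, for every $t\in\Sigma$ near $t_0$ the class $A$ is a positive multiple of the hyperplane class of $Y_t$. So all these fibers have the same classes $H$ and $E=K+4H$, and Step 1 applies to $Y_{t_0}$. The class $2H-E$ is effective on all of them, hence also on $Y_{t_0}$ by semicontinuity. So $\Sigma$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
On $Y$ the classes $H$ and $3H-E$ are nef and not proportional. Their sum $-K_Y$ thus lies in the interior of the two-dimensional nef cone, and $Y$ is Fano. Both centers have degree $9$ and genus $10$. By Propositions~\ref{prop:curves} and~\ref{prop:blowup}, the threefolds $Y$ and $Y'$ carry symplectomorphic K\"ahler forms in the classes $H-\epsilon E$, for all small $\epsilon>0$.

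On the other hand, $Y'\in\calS$. By Proposition~\ref{prop:closed_open}, every manifold K\"ahler deformation equivalent to $Y'$ also lies in $\calS$. By Lemma~\ref{lem:S}, none of these is Fano.
\end{proof}

\end{document}
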